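# Global Convergence of Iteratively Reweighted Least Squares without Smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study iteratively reweighted least squares (IRLS) for minimizing a smooth convex function plus a sum of norms over an affine set. Convergence guarantees for this class have relied on smoothing, damping or nondegeneracy, and convergence of the plain iteration was an open problem even for basis pursuit. We prove that plain IRLS always converges, and that its limit is a minimizer unless some block becomes exactly zero after finitely many steps. For $\ell_1$-penalties and analytic smooth terms, the limit is a minimizer for almost every choice of initial weights. For general blocks, any positive summable relative floor on the weights gives convergence to a minimizer from every start. The dual iterates converge as well, and their limit determines the exact linear rate for basis pursuit. The proof truncates the small weights and isolates the deepest stratum that is approached infinitely often. It also shows that Lawson's algorithm converges to the strict Chebyshev approximation, without a Haar condition, whenever its weights stay positive.

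## 1 Introduction

The subject of this paper is the composite problem

$$\min_{x\in\mathcal L}\ \psi(x):=f(x)+\varphi(x),\qquad \varphi(x)=\sum_{i\in I}\|x_i\|. \tag{1.1}$$

Here $I=\{1,\dots,n\}$, the vector $x\in\mathbb R^d$ has blocks $x_i\in\mathbb R^{d_i}$, the set $\mathcal L$ is an affine subspace, and $f$ is smooth and convex. The format includes basis pursuit, least absolute deviations, the generalized and group lasso, total variation denoising, and facility location. The IRLS iteration for (1.1) is

$$x^{k+1}=\operatorname*{argmin}_{x\in\mathcal L}\ f(x)+\frac12\sum_{i\in I}\frac{\|x_i\|^2}{w_i^k},\qquad w_i^{k+1}=\|x_i^{k+1}\|. \tag{1.2}$$

Its quadratic model degenerates when a block is small, so the iterates might jam near a nonoptimal kink of $\varphi$.

### 1.1 Related Work

For the Fermat–Weber problem, (1.2) is Weiszfeld's method, and Kuhn [12] proved convergence when no iterate hits a data point. There, at most one of the distinct data points can be close to an iterate. In (1.1), many linearly dependent blocks may tend to zero together, at different speeds.

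For $f=0$, a dual form of (1.2) is Lawson's algorithm for Chebyshev approximation [14]. Its classical theory [4, 14, 17] assumes the Haar condition, which excludes such dependencies.

Most later analyses keep the weights away from zero. Chan and Mulet [2] and Beck [1] use a fixed smoothing parameter. Daubechies, DeVore, Fornasier and Güntürk [6] decrease it adaptively and prove sparse recovery under a null space property. Kümmerle, Mayrink Verdun and Stöger [13] obtain a global linear rate in that setting. Ene and Vladu [9] prove complexity bounds for a modified weight update.

The closest work is that of Straszak and Vishnoi [19]. They analyze a damped variant for basis pursuit, observe that the plain iteration can lock a coordinate at zero, and single out its convergence as an open problem. The analogous question for affine scaling is delicate. Tsuchiya and Muramatsu [21] handle degenerate faces by local potential functions under a stepsize restriction, while Mascarenhas [15] shows that long steps can fail.

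Our starting point is the remedy for jamming in the trust-region method of Chen, Milzarek and Wen [3]. They truncate small components to zero using summable thresholds. They then consider the deepest stratum visited infinitely often, where truncation must eventually stop.

### 1.2 Our Contribution

We use truncation in the analysis and leave the algorithm unchanged. The truncated weights satisfy a recursion of the same kind as the original one, with perturbed data. On the deepest stratum approached infinitely often, we show that they can never catch up with the remaining weights. Part of the dual vector therefore converges, and induction handles the rest. This gives the following results.

- Plain IRLS converges from every start. It can miss the optimum only by producing an exact zero block (Theorem 4.7 and Corollary 4.8).
- For scalar blocks and analytic $f$, it converges to a minimizer for almost all initial weights (Theorem 4.9). Together with the first result, this answers the question of [19]. Exceptional starts do exist (Example 3.1).
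- Lawson's algorithm with positive weights converges for arbitrary linear data (Theorem 4.6).
- For basis pursuit, convergence is linear with an explicit rate (Theorem 5.1).

None of these results assumes uniqueness, nondegeneracy or a null space property.

Some ingredients are classical. The one-step inequality in Lemma 2.3 is a perturbed form of Lawson's monotonicity estimate. Attaching a potential to each group of small variables is in the spirit of [21]. The entropy argument in Theorem 4.7 follows the pattern of [5].

### 1.3 Organization

Section 2 develops estimates for truncated weights, and Section 3 states the method. Global convergence is proved in Section 4 and the rates in Section 5.

## 2 Lawson Sequences and Truncated Weights

### 2.1 Preliminaries

All norms are Euclidean. For $G\subseteq I$, we write $y_G=(y_i)_{i\in G}$ and $w(G)=\sum_{i\in G}w_i$. For a subspace $V\subseteq\mathbb R^d$, let $V^G=\{v\in V:v_G=0\}$.

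Given positive weights $w$, let $W$ be the diagonal matrix that multiplies block $i$ by $w_i$. Let $P_wb$ be the minimizer of $\sum_iw_i\|y_i\|^2$ over $b+V$. The map $P_w$ is a projection with kernel $V$, and $WP_w$ is symmetric.

For a matrix $X$ of full column rank, the matrices $X(X^TDX)^{-1}X^TD$ are bounded uniformly over all positive diagonal $D$ [8, 18, 20]. Hence there is a constant $\chi$, depending only on $V$, with

$$\|P_w\|\le\chi\qquad\text{for all }w>0. \tag{2.1}$$

**Definition 2.1.** A point $y^*\in b+V$ is *strict* if every other $y\in b+V$ satisfies

$$\max_{i\in J}\|y_i\|>\max_{i\in J}\|y_i^*\|,\qquad J=\{i:y_i\ne y_i^*\}.$$

There is at most one strict point. It minimizes the decreasingly sorted vector of block norms lexicographically, and in particular it minimizes $\max_i\|y_i\|$. For scalar blocks it is Rice's strict approximation [16], which is also the limit of the best $\ell_p$-approximations as $p\to\infty$ [7].

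### 2.2 Lawson Sequences

**Definition 2.2.** A sequence $(w^k,y^k)$ with $w^k>0$ is a *Lawson sequence* for $(V,b)$ if there are $b^k\to b$ and $\epsilon_k\to0$ such that

$$y^k=P_{w^k}b^k,\qquad w_i^{k+1}=a_i^kw_i^k,\qquad \|y_i^k\|\le a_i^k\le\|y_i^k\|+\epsilon_k.$$

Lawson's algorithm is the case $b^k=b$, $\epsilon_k=0$, up to an irrelevant normalization of the weights. By (2.1), the sequences $\{y^k\}$ and $\{a^k\}$ are bounded. All accumulation points of $\{y^k\}$ lie in $b+V$.

### 2.3 Truncation and Growth Factors

Fix a Lawson sequence. We split $I$ into a retained set $G$ and a truncated set $R=I\setminus G$. Their separation is measured by

$$\gamma_k(G)=\frac{w^k(R)}{\min_{i\in G}w_i^k},\qquad \gamma_k(\emptyset)=\gamma_k(I)=0.$$

For $R\neq\emptyset$, define

$$p_i^k(R)=\frac{w_i^k}{w^k(R)},\qquad m_k(R)=\sum_{i\in R}p_i^k(R)\,a_i^k,\qquad \sigma_k(R)=\sum_{i\in R}p_i^k(R)\big(a_i^k-m_k(R)\big)^2 .$$

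Thus $m_k(R)=w^{k+1}(R)/w^k(R)$ is the growth factor of the truncated weights. Optimality of $y^k$ gives

$$\sum_{i\in R}p_i^k(R)\langle y_i^k,v_i\rangle=0\qquad\text{for all }v\in V^G. \tag{2.2}$$

Consequently, let $(p,y)$ be an accumulation point of $(p^k(R),y^k)$, and let $y'\in b+V$ satisfy $y'_G=y_G$. Then

$$\sum_{i\in R}p_i\|y_i'\|^2=\sum_{i\in R}p_i\|y_i\|^2+\sum_{i\in R}p_i\|y_i'-y_i\|^2. \tag{2.3}$$

The growth factor is almost monotone as long as $y_G^k$ barely moves.

**Lemma 2.3.** *There are $c,C>0$ and $\nu_k\to0$ such that, for all $G\ne I$,*

$$m_{k+1}(R)\ge m_k(R)+c\,\sigma_k(R)-C\|y_G^{k+1}-y_G^k\|-\nu_k.$$

*Proof.* The distance from a vector $v\in V$ to $V^G$ is at most a constant times $\|v_G\|$. Hence $y^{k+1}-y^k=v+r$ with $v\in V^G$ and

$$\|r\|\le C\|y_G^{k+1}-y_G^k\|+C\|b^{k+1}-b^k\|.$$

Write $p=p^k(R)$ and $m=m_k(R)$, so that $p_i^{k+1}(R)=p_ia_i^k/m$. Using (2.2) and $\|y_i^k\|^2\ge(a_i^k)^2-2\epsilon_ka_i^k$, we obtain

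$$\begin{aligned}
m\,m_{k+1}(R)&=\sum_{i\in R}p_ia_i^ka_i^{k+1}\ge\sum_{i\in R}p_i\langle y_i^k,y_i^{k+1}\rangle\\
&\ge\sum_{i\in R}p_i\|y_i^k\|^2-m\|r\|\ge m^2+\sigma_k(R)-2\epsilon_km-m\|r\|.
\end{aligned}$$

Divide by $m$, which is positive and bounded above. $\square$

For $G\ne I$ and a vector $z$ that is the $G$-part of a point of $b+V$, consider the finite set

$$\Lambda(G,z)=\Big\{\inf\big\{\max_{i\in S}\|y_i\|:\ y\in b+V,\ y_G=z\big\}\ :\ \emptyset\ne S\subseteq R\Big\}.$$

The next lemma says that the growth factor can stall only at these values.

**Lemma 2.4.**

(i) *If $k_j\to\infty$, $y_G^{k_j}\to z$, $\sigma_{k_j}(R)\to0$ and $m_{k_j}(R)\to\mu$, then $\mu\in\Lambda(G,z)$.*

(ii) *For each $\theta\notin\Lambda(G,z)$ there is $\delta>0$ with the following property. If $k\ge1/\delta$, both $y_G^k$ and $y_G^{k+1}$ are within $\delta$ of $z$, and $m_k(R)\ge\theta$, then $m_{k+1}(R)\ge\theta$.*

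*Proof.* (i) Let $(p,y)$ be an accumulation point of $(p^{k_j}(R),y^{k_j})$, and let $S=\operatorname{supp}p$. Then $\|y_i\|=\mu$ on $S$. By (2.3), every $y'\in b+V$ with $y_G'=z$ has $\max_{i\in S}\|y_i'\|\ge\mu$.

(ii) Otherwise there are $k_j\to\infty$ such that $y_G^{k_j}$ and $y_G^{k_j+1}$ tend to $z$ and $m_{k_j}(R)\ge\theta>m_{k_j+1}(R)$. Lemma 2.3 forces $\sigma_{k_j}(R)\to0$ and $m_{k_j}(R)\to\theta$, contradicting (i). $\square$

**Lemma 2.5.** *If $b\notin V$, then $m_k(I)\to\lambda$ for some $\lambda>0$, and $\sigma_k(I)\to0$.*

*Proof.* Apply Lemma 2.4(ii) with $G=\emptyset$. For all but finitely many $\theta$, the inequality $\limsup m_k(I)>\theta$ implies $\liminf m_k(I)\ge\theta$. So $m_k(I)$ has a limit $\lambda$, and Lemma 2.3 gives $\sigma_k(I)\to0$.

To prove $\lambda>0$, put

$$u^k=P_{w^k}b,\qquad g_k=\sum_iw_i^k\|u_i^k\|^2,\qquad N_k=\sum_iw_i^k\|u_i^k\|>0.$$

We first show that $g_k\ge c_0N_k$ for a constant $c_0>0$. Sort the indices by decreasing weight $w_i^k$. Let $U$ be the longest initial segment on which some $b'\in b+V$ vanishes, with $b'$ chosen depending only on $U$. Since $b\notin V$, there is a next index. Call its weight $\omega$.

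On $U$ together with this index, all points of $b+V$ have norm at least a fixed positive constant. Hence $g_k\ge c_1\omega$. On the other hand, symmetry of $WP_w$ gives

$$\|W^ku^k\|=\|P_{w^k}^TW^kb'\|\le\chi\,\omega\|b'\|,$$

so $N_k\le c_2\omega$. There are finitely many possible orderings, so the constants are uniform in $k$.

Since $W^ky^k\perp V$ and $W^kP_{w^k}$ is symmetric,

$$N_{k+1}\ge\langle W^ky^k,u^{k+1}\rangle=\langle W^ky^k,b\rangle=\langle b^k,W^ku^k\rangle\ge g_k-\|b^k-b\|N_k.$$

Thus $N_{k+1}\ge c_0N_k/2$ for large $k$. Because $N_k\le\chi\|b\|\,w^k(I)$, we conclude that $\lambda\ge c_0/2$. $\square$

## 3 The Reweighting Method

Let $x(w)$ denote the minimizer in (1.2) for weights $w$. A weight $w_i=0$ is interpreted as the constraint $x_i=0$. We allow an optional safeguard with summable thresholds, as in [3].

**Algorithm 1 (IRLS).** Choose $w^0>0$ and $\epsilon_k\ge0$. For $k=0,1,2,\dots$:

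1. Compute $x^{k+1}=x(w^k)$.
2. Choose $w^{k+1}$ with $\|x_i^{k+1}\|\le w_i^{k+1}\le\|x_i^{k+1}\|+\epsilon_kw_i^k$ for all $i$.

*Plain IRLS* is the case $\epsilon_k\equiv0$. The choice $w_i^{k+1}=\max\{\|x_i^{k+1}\|,\epsilon_kw_i^k\}$ with $\epsilon_k>0$ keeps all weights positive, however fast $\epsilon_k$ decreases.

Let $\mathcal L_0$ be the direction space of $\mathcal L$. For positive weights, the dual iterate $y_i^k=x_i^{k+1}/w_i^k$ satisfies

$$\nabla f(x^{k+1})+y^k\perp\mathcal L_0. \tag{3.1}$$

**Example 3.1.** Let $f=0$ and $\mathcal L=\{(t,t-1,t-2,t-3,t-9):t\in\mathbb R\}$. The minimizer is the median $t=2$. From unit weights, plain IRLS moves to the mean $t=3$ and stays there. So exceptional starts cannot be excluded altogether.

## 4 Global Convergence

### 4.1 Assumptions

**Assumption 4.1.**

- (A.1) The function $f:\mathbb R^d\to\mathbb R$ is convex, continuously differentiable and bounded below. We normalize it so that $f\ge0$.
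- (A.2) The thresholds satisfy $\sum_k\epsilon_k<\infty$.
- (B.1) All weights $w_i^k$ are positive.

Condition (B.1) holds automatically with the floor described above. For plain IRLS it is removed in Corollary 4.8 and Theorem 4.9.

### 4.2 Convergence of Lawson Sequences

In Definition 4.2 and Lemmas 4.3–4.5, we fix a Lawson sequence with $b\notin V$ and take $\lambda$ from Lemma 2.5. The following objects play the role of strata.

**Definition 4.2.** A pair $(G,z)$ is a *plateau along* $\{k_j\}$, where $k_j\to\infty$, if

$$\gamma_{k_j}(G)\to0,\qquad y_G^{k_j}\to z,\qquad \|z_i\|=\lambda\quad\text{for all }i\in G.$$

The empty set is a plateau along every such sequence.

**Lemma 4.3.** *Let $(G,z)$ be a plateau along $\{k_j\}$.*

(i) *It is also a plateau along $\{k_j+1\}$.*

(ii) *Suppose that $G\ne I$, $m_{k_j}(R)\to\lambda$, $\sigma_{k_j}(R)\to0$ and $(p^{k_j}(R),y^{k_j})\to(p,y)$. Then, with $S=\operatorname{supp}p$, the pair $(G\cup S,y_{G\cup S})$ is a plateau along $\{k_j\}$.*

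*Proof.* (i) The factors $a_i^{k_j}$ tend to $\lambda>0$ on $G$ and are bounded on $R$. Hence $\gamma_{k_j+1}(G)\to0$.

Suppose that, along a subsequence, $y^{k_j}\to y$, $y^{k_j+1}\to y'$ and $J=\{i\in G:y_i\ne y_i'\}$ is nonempty. Put $Q=J\cup R$. Along a further subsequence, $p^{k_j}(Q)$ and $p^{k_j+1}(Q)$ have the same limit $p$, and $p$ is supported on $J$. The points $y$ and $y'$ agree outside $Q$. Apply (2.3) on $Q$ twice, exchanging the roles of $y$ and $y'$. This gives $\sum_{i\in J}p_i\|y_i-y_i'\|^2=0$, a contradiction.

(ii) We have $\|y_i\|=\lambda$ on $S$. The weights in $S$ are comparable to $w^{k_j}(R)$, while those in $R\setminus S$ are negligible relative to it. Hence $\gamma_{k_j}(G\cup S)\to0$. $\square$

We will show that the truncated weights cannot grow faster than a plateau:

$$\limsup_{j\to\infty}m_{k_j}(I\setminus G)\le\lambda\qquad\text{for every plateau }(G,z)\text{ along }\{k_j\}\text{ with }G\ne I. \tag{4.1}$$

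The proof is an induction that rests on the following trapping lemma. For $\delta>0$, define the exit time

$$K_j=\inf\{k\ge k_j:\ \|y_G^k-z\|>\delta\ \text{ or }\ \gamma_k(G)>\delta\}.$$

**Lemma 4.4.** *Let $(G,z)$ be a plateau along $\{k_j\}$ with $G\ne\emptyset$. Assume that (4.1) holds for all plateaus with fewer than $|G|$ indices. Then, for every sufficiently small $\delta$, either of the following conditions implies that $K_j=\infty$ for all large $j$:*

(a) *there is $\theta>\lambda$ such that $m_k(R)\ge\theta$ for $k_j\le k<K_j$ and all large $j$;*

(b) *$\gamma_k(G)\le\gamma_{k_j}(G)$ for $k_j\le k<K_j$ and all large $j$.*

*Proof.* Take $\delta<\lambda/2$ so small that

$$\Big[\frac{\lambda-\delta}{1+\delta},\lambda\Big)\cap\Lambda(H,z_H)=\emptyset\qquad\text{for all }H\subsetneq G. \tag{4.2}$$

Suppose that $K_j<\infty$ along a subsequence. We show that, along a further subsequence, $(G,z)$ is a plateau along $\{K_j-1\}$. By Lemma 4.3(i), this contradicts the definition of $K_j$. If $K_j-k_j$ has a bounded subsequence, the claim follows from Lemma 4.3(i). So assume that $K_j-k_j\to\infty$.

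Consider the sets $H\subseteq G$ for which, after passing to one subsequence, $(H,z_H)$ is a plateau along $\{K_j-s\}$ for every integer $s\ge1$. The empty set qualifies. Choose such an $H$ of largest cardinality, and suppose that $H\ne G$. Put $Q=I\setminus H$. By a diagonal argument, we may assume that for every $s\ge0$,

$$\big(y^{K_j-s},\,p^{K_j-s}(Q),\,m_{K_j-s}(Q),\,\sigma_{K_j-s}(Q)\big)\to\big(y(s),\,p(s),\,\mu(s),\,\sigma(s)\big).$$

By Lemma 4.3(i), $(H,z_H)$ is also a plateau along $\{K_j\}$. Lemma 2.3 and (4.1) for $H$ now give

$$\mu(s)+c\,\sigma(s)\le\mu(s-1)\le\lambda\qquad(s\ge1).$$

Thus, as $s\to\infty$, $\mu(s)$ decreases to a limit $\mu_\infty$ and $\sigma(s)\to0$. Choosing a sufficiently large $j$ for each $s$, we deduce from Lemma 2.4(i) that $\mu_\infty\in\Lambda(H,z_H)$.

For $k_j\le k<K_j$, we have $a_i^k\ge\lambda-\delta$ on $G$ and $w^k(R)\le\delta\,w^k(G\setminus H)$. Hence $m_k(Q)\ge(\lambda-\delta)/(1+\delta)$. By (4.2), $\mu_\infty=\lambda$. It follows that

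$$\mu(s)=\lambda,\qquad\sigma(s)=0\qquad(s\ge1).$$

Next, $p(s)$ has no mass on $R$ for $s\ge1$. In case (b), this follows from $w^k(R)/w^k(Q)\le\gamma_k(G)$. In case (a), it follows from Jensen's inequality,

$$\sigma_k(Q)\ge\frac{w^k(R)}{w^k(Q)}\big(m_k(R)-m_k(Q)\big)^2 .$$

Moreover, $\|y_i(s)\|=\lambda$ on $\operatorname{supp}p(s)$, so the weight update gives $p(s-1)=p(s)$. Therefore $S=\operatorname{supp}p(s)$ is a nonempty subset of $G\setminus H$ that does not depend on $s$.

Choose $y'\in b+V$ with $y_G'=z$. It agrees with $y(s)$ on $H$, so (2.3) on $Q$ reads

$$\lambda^2=\lambda^2+\sum_{i\in S}p_i(s)\|z_i-y_i(s)\|^2 .$$

Hence $y_S(s)=z_S$. By Lemma 4.3(ii), $(H\cup S,z_{H\cup S})$ is a plateau along $\{K_j-s\}$ for every $s\ge1$. This contradicts the choice of $H$. Thus $H=G$, which proves the claim. $\square$

**Lemma 4.5.** *Statement (4.1) holds.*

*Proof.* We use induction on $|G|$. The case $G=\emptyset$ is Lemma 2.5.

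Suppose that (4.1) holds for smaller plateaus and fails for $(G,z)$. After passing to a subsequence, $m_{k_j}(R)\ge\theta$ for some $\theta>\lambda$ outside $\Lambda(G,z)$. Take $\delta$ small enough for Lemmas 2.4(ii) and 4.4, and with $\lambda+2\delta<\theta$.

By Lemma 2.4(ii), condition (a) of Lemma 4.4 holds. So $K_j=\infty$ for large $j$. Then $a_i^k\le\lambda+2\delta$ on $G$ for all large $k$, and

$$\gamma_{k+1}(G)\ge\frac{\theta}{\lambda+2\delta}\,\gamma_k(G).$$

Thus $\gamma_k(G)\to\infty$, contradicting $K_j=\infty$. $\square$

We now pass to the deepest stratum.

**Theorem 4.6.** *For every Lawson sequence, $y^k$ converges to the strict point of $b+V$.*

*Proof.* We prove convergence by induction on $n$. If $b\in V$, then $y^k=P_{w^k}(b^k-b)\to0$ by (2.1). So assume $b\notin V$.

Among all plateaus, along all sequences, choose $(G,z)$ with $|G|$ maximal. Lemmas 2.5 and 4.3(ii) show that $G\ne\emptyset$.

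If $G\ne I$, we claim that there is $\delta_0>0$ such that

$$k\ge1/\delta_0,\quad\|y_G^k-z\|\le\delta_0,\quad\gamma_k(G)\le\delta_0\quad\Longrightarrow\quad m_k(R)\le\lambda-\delta_0 .$$

Otherwise $(G,z)$ is a plateau along some sequence $\{l_j\}$ with $\liminf m_{l_j}(R)\ge\lambda$. Lemmas 4.3(i) and 4.5 give $\limsup m_{l_j+1}(R)\le\lambda$. Lemma 2.3 then yields $m_{l_j}(R)\to\lambda$ and $\sigma_{l_j}(R)\to0$. Along a subsequence, Lemma 4.3(ii) produces a larger plateau. This is a contradiction, and the claim follows.

For small $\delta\le\delta_0$, large $j$ and $k_j\le k<K_j$, the claim gives

$$\gamma_{k+1}(G)\le\frac{\lambda-\delta_0}{\lambda-\delta}\,\gamma_k(G)\le\gamma_k(G).$$

So condition (b) of Lemma 4.4 holds. It holds trivially when $G=I$. Hence $K_j=\infty$ for large $j$. Since $\delta$ can be arbitrarily small, $y_G^k\to z$.

If $G=I$, convergence is proved. Otherwise, let $T$ be a linear right inverse of the restriction map $v\mapsto v_G$ on $V$. The vectors

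$$\tilde b^k=b^k+T(y_G^k-b_G^k)$$

converge, and $y^k-\tilde b^k\in V^G$. By (2.2), $(w_R^k,y_R^k)$ is a Lawson sequence for the subspace $\{v_R:v\in V^G\}$ with offsets $\tilde b_R^k$. It has fewer blocks, so $y_R^k$ converges by induction.

It remains to identify the limit $y^*$. Let $y\in b+V$ differ from $y^*$ exactly on $J\neq\emptyset$, and put $\alpha=\max_{i\in J}\|y_i^*\|$. If $\alpha=0$, the inequality in Definition 2.1 is clear. Suppose $\alpha>0$. Since $a_i^k\to\|y_i^*\|$, every accumulation point $p$ of $p^k(J)$ is supported on indices with $\|y_i^*\|=\alpha$. Then (2.3) on $J$ gives $\sum_{i\in J}p_i\|y_i\|^2>\alpha^2$. Hence $y^*$ is strict. $\square$

### 4.3 Convergence Analysis of IRLS

A *certificate* for $x\in\mathcal L$ is a vector $y\in\partial\varphi(x)$ with $\nabla f(x)+y\perp\mathcal L_0$. A point solves (1.1) if and only if it has a certificate.

**Theorem 4.7.** *Under (A.1), (A.2) and (B.1), the iterates $x^k$ of Algorithm 1 converge to a solution $x^*$ of (1.1). The dual iterates $y^k$ converge to the certificate $y^*$ of $x^*$ whose decreasingly sorted block norms are lexicographically smallest.*

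*Proof.* **Step 1: descent.** Define $\rho_k=\sum_iw_i^k(\|y_i^k\|-1)^2$ and

$$\Psi(x,w)=f(x)+\frac12\sum_i\Big(\frac{\|x_i\|^2}{w_i}+w_i\Big)=\psi(x)+\frac12\sum_i\frac{(w_i-\|x_i\|)^2}{w_i}.$$

The point $x^{k+1}$ minimizes the strongly convex function $\Psi(\cdot,w^k)$ on $\mathcal L$. Comparing it with $x^k$ gives, for $k\ge1$,

$$2\psi(x^{k+1})+\rho_k+\sum_i\frac{\|x_i^{k+1}-x_i^k\|^2}{w_i^k}\le2\psi(x^k)+\epsilon_{k-1}w^{k-1}(I). \tag{4.3}$$

Since $w^{k+1}(I)\le\psi(x^{k+1})+\epsilon_kw^k(I)$, it follows that

$$w^{k+1}(I)\le\psi(x^1)+\sum_{l\le k}\epsilon_lw^l(I).$$

By (A.2) and the discrete Gronwall inequality, $\{w^k\}$ is bounded, and so is $\{x^k\}$. Then (4.3) yields $\sum_k\rho_k<\infty$ and $x^{k+1}-x^k\to0$. In particular, the set $\Omega$ of accumulation points of $\{x^k\}$ is connected. We also have $w_i^k-\|x_i^k\|\to0$.

**Step 2: the dual data converge.** Let $x^{k_j}\to x\in\Omega$, and let $S=\{i:x_i\ne0\}$. Then $y_i^{k_j}\to x_i/\|x_i\|$ for $i\in S$. Testing (3.1) with directions supported on $S$ shows that $x$ minimizes $\psi$ on $\{x'\in\mathcal L:x'_{I\setminus S}=0\}$.

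Let $x'$ be another minimizer on this set. Convexity and optimality give

$$f(x')-f(x)\ge\langle\nabla f(x),x'-x\rangle,\qquad\varphi(x')-\varphi(x)\ge-\langle\nabla f(x),x'-x\rangle .$$

The left-hand sides sum to zero, so both are equalities. The first equality implies $\nabla f(x')=\nabla f(x)$. Consequently, the continuous map

$$\Theta(x)=\big(\nabla f(x),\ \varphi(x)+\langle\nabla f(x),x\rangle\big)$$

takes at most one value on $\Omega$ for each support $S$. Since $\Omega$ is connected, $\Theta$ is constant on $\Omega$. Hence $\Theta(x^k)$ converges.

Furthermore,

$$\langle y^k,x^{k+1}\rangle-\varphi(x^{k+1})=\rho_k+\sum_iw_i^k(\|y_i^k\|-1)\to0$$

by the Cauchy–Schwarz inequality. Therefore $\tau_k=\langle\nabla f(x^{k+1})+y^k,x^{k+1}\rangle$ converges.

**Step 3: optimality.** Let $\bar x$ be the point of least norm in $\mathcal L$, and set

$$V=(\operatorname{span}\mathcal L)^\perp,\qquad b^k=-\nabla f(x^{k+1})+\tau_k\frac{\bar x}{\|\bar x\|^2}.$$

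The last term is omitted if $\bar x=0$. By Step 2, $b^k$ converges to some $b$. By (3.1), $y^k\in b^k+V$. Also $W^ky^k=x^{k+1}\perp V$. Hence $y^k=P_{w^k}b^k$, and $(w^k,y^k)$ is a Lawson sequence.

Theorem 4.6 gives $y^k\to y^*$, the strict point of $b+V$. Since $w_i^{k+1}/w_i^k\to\|y_i^*\|$ and the weights are bounded, $\|y_i^*\|\le1$ for all $i$. For $x\in\Omega$, Step 2 shows that $y_i^*=x_i/\|x_i\|$ whenever $x_i\ne0$. Together with (3.1), this makes $y^*$ a certificate for $x$. So every point of $\Omega$ is optimal.

Any other certificate $y$ for $x$ satisfies $y-y^*\perp\mathcal L_0$ and $\langle y-y^*,x\rangle=0$. It therefore lies in $b+V$, which proves the lexicographic statement.

**Step 4: convergence of the whole sequence.** Fix $x^*\in\Omega$. Put $w_i^*=\|x_i^*\|$ and $S=\operatorname{supp}w^*$, and define

$$D_k=\sum_{i\in S}w_i^*\log\frac{w_i^*}{w_i^k}+w^k(I)-w^*(I)\ge0.$$

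Then $\liminf D_k=0$, and $D_k\to0$ would imply $w^k\to w^*$.

Let $k$ be so large that $\|y_i^k\|\ge1/2$ on $S$. Suppose that $D_k$ is small enough to ensure $w_i^k\ge w_i^*/2$ on $S$. The inequality $\log t\ge(t-1)-(t-1)^2$, valid for $t\ge1/2$, gives

$$D_{k+1}-D_k\le\varphi(x^*)-\langle x^*,y^k\rangle+2\rho_k+w^{k+1}(I)-w^k(I).$$

By (3.1), convexity of $f$ and optimality of $x^*$,

$$\langle y^k,x^*-x^{k+1}\rangle\ge f(x^{k+1})-f(x^*)\ge\varphi(x^*)-\varphi(x^{k+1}).$$

Hence

$$\varphi(x^*)-\langle x^*,y^k\rangle\le\varphi(x^{k+1})-\langle x^{k+1},y^k\rangle=w^k(I)-\varphi(x^{k+1})-\rho_k .$$

Combining these estimates yields

$$D_{k+1}\le D_k+\rho_k+\epsilon_kw^k(I).$$

The error terms are summable. Start from a late index at which $D_k$ is small. By induction, the inequality applies at all later indices and $D_k$ remains small. Thus $D_k\to0$, and $x^{k+1}=W^ky^k$ converges. Its limit is $x^*$. $\square$

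**Corollary 4.8.** *Under (A.1), plain IRLS converges from every start. Let $Z$ be the set of blocks that become exactly zero at some finite iteration. Then the limit minimizes $\psi$ on $\{x\in\mathcal L:x_Z=0\}$.*

*Proof.* A zero block stays zero, so the set of zero blocks equals $Z$ from some iteration on. From then on, Theorem 4.7 applies to the problem restricted to $x_Z=0$, with these blocks deleted. $\square$

### 4.4 Generic Initial Weights

Exact zeros do not spoil a generic run of the method.

**Theorem 4.9.** *Let (A.1) hold, let $f$ be real analytic, and let all blocks be scalar. For Lebesgue-almost every $w^0>0$, plain IRLS converges to a solution of (1.1).*

*Proof.* By the implicit function theorem, $x(w)$ is analytic on the positive orthant. Let $Z_0$ be the set of indices for which $x_i(\cdot)$ vanishes identically.

Imposing $x_{Z_0}=0$ does not change $x(w)$. It does not change the optimal value either. Indeed, for $x\in\mathcal L$ and $w_i=|x_i|+t$ with $t>0$,

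$$\psi(x(w))\le\Psi(x(w),w)\le\Psi(x,w)\le\psi(x)+nt/2 .$$

We may therefore delete these coordinates and assume $Z_0=\emptyset$. We may also assume $\dim\mathcal L\ge1$. By Corollary 4.8, it suffices to show that for almost every $w^0$ no iterate has a zero coordinate.

The derivative $\dot x\in\mathcal L_0$ of $x=x(w)$ in a direction $\dot w$ is determined by

$$\big\langle(\nabla^2f(x)+W^{-1})\dot x,\,h\big\rangle=\sum_i\frac{x_i\dot w_ih_i}{w_i^2}\qquad\text{for all }h\in\mathcal L_0. \tag{4.4}$$

The set of weights for which $x(w)$ has no zero coordinate is open and has full measure. On this set, (4.4) shows that $w\mapsto x(w)$ is a submersion into $\mathcal L$. Hence preimages of null subsets of $\mathcal L$ are null.

Let $\mathcal N_0$ be the null set of points of $\mathcal L$ that have a zero coordinate. Its complement in $\mathcal L$ consists of finitely many relatively open convex cells, one for each sign pattern that occurs. Call a cell *reachable* if it contains a point $x'=x(w)$ with $w>0$.

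On a reachable cell $P$, the iteration map $F(x)=x(|x|)$ is analytic. We show that its derivative is nonsingular at some point. Consider

$$\Phi(x)=\sum_i|x_i'|\log|x_i|+\langle\nabla f(x'),x\rangle,\qquad x\in P.$$

Since $\nabla f(x')+W^{-1}x'\perp\mathcal L_0$, the linear term equals $-\sum_i|x_i'||x_i|/w_i$ on $P$, up to a constant. So $\Phi$ tends to $-\infty$ at the boundary of $P$ and at infinity, and it has a maximizer $x^\circ\in P$. The optimality condition is

$$\sum_i\frac{x_i'h_i}{|x_i^\circ|}+\langle\nabla f(x'),h\rangle=0\qquad\text{for all }h\in\mathcal L_0.$$

This says that $F(x^\circ)=x'$. Now suppose $DF(x^\circ)h=0$ for some $h\in\mathcal L_0$. Applying (4.4) at the weights $|x^\circ|$ with $\dot w_i=\operatorname{sign}(x_i^\circ)h_i$ gives

$$\sum_i\frac{|x_i'|\,h_i^2}{(x_i^\circ)^2}=0.$$

Hence $h=0$. The analytic function $\det DF$ is therefore nonzero almost everywhere on $P$. Consequently, preimages of null sets under $F|_P$ are null.

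Let $\mathcal N_{l+1}$ be the union of $\mathcal N_0$ and all points of reachable cells that $F$ maps into $\mathcal N_l$. By induction, each $\mathcal N_l$ is null. For almost every $w^0$, the point $x^1=x(w^0)$ lies outside $\bigcup_l\mathcal N_l$. It then lies in a reachable cell, and $x^2=F(x^1)$ again lies outside the union. By induction, no iterate belongs to $\mathcal N_0$. $\square$

## 5 Linear Convergence

The limiting certificate determines the asymptotic speed of the method.

**Theorem 5.1.** *Let the assumptions of Theorem 4.7 hold.*

(i) *For every block, $\|x_i^k\|^{1/k}\to\|y_i^*\|$.*

(ii) *Suppose that $f=0$, all blocks are scalar, and $\epsilon_k\equiv0$. Put $\vartheta=\max\{|y_i^*|:|y_i^*|<1\}$, with $\max\emptyset=0$. Then*

$$\lim_{k\to\infty}\big(\psi(x^k)-\psi(x^*)\big)^{1/k}=\vartheta<1,\qquad\limsup_{k\to\infty}\|x^k-x^*\|^{1/k}\le\sqrt\vartheta .$$

*Proof.* (i) The ratios $w_i^{k+1}/w_i^k$ tend to $\|y_i^*\|$, so $(w_i^k)^{1/k}$ has the same limit. Now use $x_i^{k+1}=w_i^ky_i^k$.

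(ii) We have $\langle y^*,x\rangle=\psi(x^*)$ on $\mathcal L$. If $|y_i^*|=1$, then $x_i^k$ has the sign of $y_i^*$ for large $k$. Thus, for large $k$,

$$\psi(x^k)-\psi(x^*)=\sum_{i:\,|y_i^*|<1}\big(|x_i^k|-y_i^*x_i^k\big).$$

Each summand lies between fixed positive multiples of $|x_i^k|$, so (i) gives the first assertion. By (4.3) and boundedness of the weights, $\|x^{k+1}-x^k\|^2$ is at most a constant times $\psi(x^k)-\psi(x^*)$. Summing the steps gives the second assertion. $\square$

**Remark 5.2.** Theorem 5.1 also applies to the restricted problem in Corollary 4.8. Combined with Theorem 4.9, it shows that plain IRLS solves every basis pursuit and every least absolute deviations problem at a linear rate, for almost all initial weights.

## 6 Conclusion

IRLS for (1.1) cannot jam asymptotically: a run that avoids exact zeros converges to a minimizer, however degenerate the problem is. The proof follows the truncated weights through their own Lawson recursion and selects a maximal plateau.

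Two limitations remain. The almost-everywhere statement is proved for scalar blocks and is measured in the space of initial weights. For vector blocks we prove Corollary 4.8 and convergence to a minimizer with the safeguard. In addition, our rates are asymptotic, and we do not bound the time spent near nonoptimal plateaus.
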